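\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\normalsize{\bf ASYMPTOTIC PROFILES OF ARBITRARY ORDER FOR LARGE SOLUTIONS TO THE VISCOUS FORNBERG-WHITHAM EQUATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[0]{2020 Mathematics Subject Classification: 35B40, 35C20, 35Q53.}

\begin{abstract}
We study the viscous Fornberg-Whitham equation with integrable initial data of arbitrary size. The solution is shown to be global and to decay like the heat kernel. If the data have a finite moment of order $\sigma$, we expand the solution around the nonlinear diffusion wave in powers of $t^{-1/2}$ and $\log t$, up to a relative error $o(t^{-\sigma/2})$, in every $L^{p}$ and with all spatial derivatives. At each order we compute the coefficient of the highest power of $\log t$, which gives the exact size of the remainder. Until now three profiles were known, for small and regular data. The results hold for the KdV-Burgers equation as well, and we determine the first order at which solutions of the two equations cannot be matched by a translation.
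\end{abstract}

\medskip
\noindent
{\bf Keywords:} Viscous Fornberg-Whitham equation, KdV-Burgers equation, large data, complete asymptotic expansion, logarithmic shift, optimal decay estimates.

\section{Introduction}

This paper is about the large time behavior of real-valued solutions to the viscous Fornberg-Whitham equation
\begin{align}\label{VFW}
\begin{split}
u_{t}+\beta uu_{x}+\int_{\R}Be^{-b|x-z|}u_{z}(z,t)dz&=\mu u_{xx}, \ \ x\in\R, \ t>0,\\
u(x,0)&=u_{0}(x), \ \ x\in\R,
\end{split}
\end{align}
with $\beta\neq0$ and $B,b,\mu>0$. The inviscid model goes back to Whitham \cite{W67} and Fornberg and Whitham \cite{FW78}, and its solutions can break in finite time \cite{CE98}. When $\mu>0$, one expects $u$ to approach a self-similar solution of the Burgers equation, moving with speed $\alpha=2B/b$. To describe this solution, put
\[
M:=\int_{\R}u_{0}dx,\quad c:=\frac{\beta}{2\mu},\quad G(x,t):=\frac{e^{-x^{2}/(4\mu t)}}{\sqrt{4\pi\mu t}},\quad G_{*}:=G(\cdot,1),
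\]
\begin{equation}\label{chi}
\Phi_{*}(y):=1+(e^{-cM}-1)\int_{-\infty}^{y}G_{*}(z)dz,\qquad \chi_{*}:=-\frac{\Phi_{*}'}{c\,\Phi_{*}}.
\end{equation}
The nonlinear diffusion wave of mass $M$ is $\chi(x,t):=t^{-1/2}\chi_{*}((x-\alpha t)/\sqrt{t})$. The profile $\chi_{*}$ is a Schwartz function, and it is nonzero if $M\neq0$.

We first recall what is known. Convergence to $\chi$ in $L^{\infty}$ is contained in the general theory of \cite{HKNS06}. The most precise results for \eqref{VFW} are those of Fukuda and Itasaka \cite{FI21}. They assume that $u_{0}$ is small in $L^{1}\cap H^{s}$ and that $xu_{0}\in L^{1}$. For $s\ge2$ they find a second profile, of size $t^{-1}\log t$ in $L^{\infty}$. For $s\ge3$, under a further decay condition on a primitive of $u_{0}$ minus the diffusion wave, they find a third profile, of size $t^{-1}$, with a remainder $o(t^{-1})$. Their estimates cover $L^{p}$ with $p\ge2$ and finitely many derivatives. Fukuda \cite{F22} later treated the nonlinearities $(|u|^{m-1}u)_{x}$ with $m>2$, again for small data; there the first profile is Gaussian.

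A closely related model is the KdV-Burgers equation
\begin{equation}\label{KdVB}
u_{t}+\alpha u_{x}+\beta uu_{x}+\delta u_{xxx}=\mu u_{xx}.
\end{equation}
For this equation Amick, Bona and Schonbek \cite{ABS89} obtained the optimal $L^{2}$-decay of large solutions, and Karch \cite{K99} studied the self-similar behavior. The first two profiles of large solutions were found by Hayashi and Naumkin \cite{HN06} and by Kaikina and Ruiz-Paredes \cite{KP05}. The third profile is given in \cite{FI21} for small data. Logarithmic terms for other equations of Burgers type are studied in \cite{F19,FIk22,K07}, and in higher dimensions in \cite{Y25}. To our knowledge, no term beyond the order $t^{-1}$ has been obtained for \eqref{VFW} or \eqref{KdVB}, even for small data.

Here we remove the smallness and regularity assumptions and obtain the profiles of all orders. We treat \eqref{VFW} and \eqref{KdVB} together, as special cases of
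\begin{equation}\label{gen}
u_{t}+\alpha u_{x}+\beta uu_{x}+\p_{x}Ru=\mu u_{xx},\qquad
Rf(x):=\delta f''(x)+\int_{\R}K(z)\big(f(x-z)-f(x)\big)dz.
\end{equation}
Throughout, $\alpha,\delta\in\R$, $\beta\ne0$, $\mu>0$, and $K$ is a real even function with $(1+|z|)^{n}K\in L^{1}(\R)$ for all $n$. We set
\begin{equation}\label{const}
\gamma=\gamma_{1}:=\delta+\frac12\int_{\R}z^{2}Kdz,\quad \gamma_{j}:=\frac{1}{(2j)!}\int_{\R}z^{2j}Kdz\ \ (j\ge2),\quad
a:=\frac{\gamma c^{2}}{2}\int_{\R}G_{*}\chi_{*}^{2}dy.
\end{equation}
Note that $a\neq0$ if and only if $\gamma M\neq0$. Equation \eqref{VFW} is the case $K=Be^{-b|z|}$, $\delta=0$, $\alpha=2B/b$, and then $\gamma_{j}=2B/b^{2j+1}>0$. Equation \eqref{KdVB} is the case $K=0$. Solutions are understood in the mild sense, defined at the beginning of Section 2. For $1\le p\le\infty$ and an integer $l\ge0$ we write
\[
\varrho(p,l):=\frac12\Big(1-\frac1p\Big)+\frac l2 .
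\]

Our first result requires only that the data be integrable.

\begin{thm}\label{thm1}
For every $u_{0}\in L^{1}(\R)$, equation \eqref{gen} has a unique global solution. It is smooth for $t>0$, has mass $M$, and satisfies
\begin{equation}\label{decay}
\|\p_{x}^{l}u(\cdot,t)\|_{L^{p}}\le Ct^{-\varrho(p,l)},\ \ t\ge1,
\end{equation}
for all $1\le p\le\infty$ and $l\ge0$. If $\delta=0$, in particular for \eqref{VFW}, then $u\in C([0,\infty);L^{1})$.
\end{thm}

The main result is the following expansion.

\begin{thm}\label{thm2}
Let $\sigma\ge0$, let $N$ be the integer part of $\sigma$, and let $u_{0}\in L^{1}_{\sigma}(\R)$. There are Schwartz functions $f_{n,k}$, $0\le k\le n\le N$, such that
\begin{equation}\label{UN}
U_{N}(x,t):=\sum_{n=0}^{N}\sum_{k=0}^{n}t^{-\frac{n+1}{2}}(\log t)^{k}f_{n,k}\Big(\frac{x-\alpha t}{\sqrt t}\Big)
\end{equation}
satisfies
\begin{equation}\label{main}
\lim_{t\to\infty}t^{\varrho(p,l)+\frac\sigma2}\|\p_{x}^{l}(u-U_{N})(\cdot,t)\|_{L^{p}}=0
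\end{equation}
for all $1\le p\le\infty$ and $l\ge0$. Moreover,
\begin{equation}\label{top}
f_{n,n}=\frac{(-a)^{n}}{n!}\chi_{*}^{(n)},\ \ 0\le n\le N.
\end{equation}
\end{thm}

The functions $f_{n,k}$ are uniquely determined by \eqref{main}, so they do not depend on $\sigma$. Formula \eqref{top} gives the optimal rate at every order.

\begin{cor}\label{cor}
Let $N\ge0$ be an integer, $u_{0}\in L^{1}_{N+1}(\R)$ and $\gamma M\neq0$. Then, as $t\to\infty$,
\[
\|\p_{x}^{l}(u-U_{N})(\cdot,t)\|_{L^{p}}=\Big(C_{N}+O\Big(\frac1{\log t}\Big)\Big)t^{-\varrho(p,l)-\frac{N+1}{2}}(\log t)^{N+1}
\]
for all $1\le p\le\infty$ and $l\ge0$, where $C_{N}:=\dfrac{|a|^{N+1}}{(N+1)!}\|\chi_{*}^{(l+N+1)}\|_{L^{p}}>0$.
\end{cor}

The terms \eqref{top} form the Taylor series of a translate of $\chi_{*}$. Indeed, all of them are absorbed by centering the wave at $\alpha t+a\log t$. To state this, we introduce
\begin{equation}\label{F}
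F_{*}:=\Phi_{*}(\gamma\chi_{*}''-a\chi_{*}),\qquad
Z_{*}(y):=\int_{0}^{1}\!\int_{\R}G(y-z,1-s)s^{-\frac32}F_{*}\Big(\frac{z}{\sqrt s}\Big)dzds,
\end{equation}
and $V_{*}:=(G_{*}/\Phi_{*})'$, $\Psi_{*}:=(Z_{*}/\Phi_{*})'$. The functions $V_{*}$ and $\Psi_{*}$ are those of \cite{FI21}.

\begin{thm}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, there are polynomials $P_{n}(y,\tau)$ in $\tau$, $1\le n\le N$, of degree at most $n-1$ and with Schwartz coefficients, such that \eqref{main} holds with $U_{N}$ replaced by
\[
t^{-\frac12}\chi_{*}(y)+\sum_{n=1}^{N}t^{-\frac{n+1}{2}}P_{n}(y,\log t),\qquad y=\frac{x-\alpha t-a\log t}{\sqrt t}.
\]
If $\sigma\ge1$, then $P_{1}=f_{1,0}=\theta V_{*}-\Psi_{*}$, where
\begin{equation}\label{theta}
\theta=-\lim_{t\to\infty}\int_{\R}(x-\alpha t-a\log t)\,u(x,t)\exp\Big(-c\int_{-\infty}^{x}u(z,t)dz\Big)dx,
\end{equation}
and $P_{1}\neq0$ whenever $\gamma M\neq0$.
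\end{thm}

\begin{rem}{\rm
The profiles are computed by a linear recursion (Proposition \ref{prop.main}), in which one new real constant appears at each order. Thus $U_{N}$ depends on $u_{0}$ only through $N+1$ numbers. We make no claim about the convergence of the series as $N\to\infty$.
}\end{rem}

\begin{rem}{\rm
For $\sigma=1$ we obtain the three profiles of \cite{FI21} under the single assumption $u_{0}\in L^{1}_{1}$. (That paper uses $1+t$ in place of $t$, which at this order changes only the value of $\theta$. Its constants are proportional to a norm of the data, whereas ours depend on $u_{0}$ in an unspecified way.) If $u_{0}\in L^{1}_{2}$ and $M\neq0$, Corollary \ref{cor} shows that the remainder after these profiles is exactly of order $t^{-3/2}(\log t)^{2}$ in $L^{\infty}$.

In the arXiv version of \cite{FI21}, $\Psi_{*}$ enters the third profile with a plus sign. This sign has to be reversed; the discrepancy arises in the Duhamel formula for $v-V$ in Section 6 there. As a check, the solution of the linearized equation contains the term $-\gamma MG_{*}'''$ at this order, while $\Psi_{*}=\gamma MG_{*}'''+O(M^{2})$ for small $M$.
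}\end{rem}

Fukuda and Itasaka also discussed the order at which \eqref{VFW} and \eqref{KdVB} can be told apart, and observed that the constants $\theta$ of the two equations need not agree. Our last result shows that such a difference is only a translation. The first difference that no translation removes appears two orders later.

\begin{thm}\label{thm4}
Let $u$ solve \eqref{VFW}, and let $\tilde u$ solve \eqref{KdVB} with the same $\beta,\mu$ and with $\alpha=2B/b$, $\delta=2B/b^{3}$. Suppose that both initial data belong to $L^{1}_{3}(\R)$ and have the same mass $M\neq0$. Then there are $x_{0},t_{0}\in\R$ such that
\begin{equation}\label{comp}
C^{-1}t^{-2}\le\|u(\cdot,t)-\tilde u(\cdot+x_{0},t+t_{0})\|_{L^{\infty}}\le Ct^{-2}\log t
\end{equation}
for large $t$. There is no choice of $x_{0},t_{0}$ for which this norm is $o(t^{-2})$.
\end{thm}

Theorem \ref{thm1} is proved in Section 2. The difficulty is that the nonlocal term destroys the $L^{1}$-contraction of the Burgers equation. We subtract from $u$ the solution of a linear heat equation driven by this term. The rest is bounded in $L^{1}$ in terms of the energy dissipation, and Schonbek's Fourier splitting method \cite{S85} then applies. Section 3 treats the linear heat equation in self-similar variables, following the ideas of \cite{DZ92,GW02}. In Section 4 we apply the Hopf-Cole transformation \cite{C51,H50} to the solution itself, as was done for \eqref{KdVB} in \cite{ABS89,HN06}. Every remaining source term then carries a factor $t^{-1/2}$, so that an expansion of a given order implies one of higher order. Section 5 completes the proofs of Theorems \ref{thm2} and \ref{thm3}, and Section 6 contains the proof of Theorem \ref{thm4}. The idea of adjusting the origins of space and time, used there, is known for the Burgers equation \cite{MB03}.

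\medskip
\noindent
{\bf Notations.} We abbreviate $\|\cdot\|_{L^{p}(\R)}$ to $\|\cdot\|_{p}$. The space $L^{1}_{\sigma}$ has the norm $\|(1+|x|)^{\sigma}f\|_{1}$, and $\cS$ is the Schwartz class. We write $\hat f$ for the unitary Fourier transform, $|D|^{m}$ for the multiplier with symbol $|\xi|^{m}$, $\langle f,g\rangle:=\int_{\R}fg$ and $n_{+}:=\max\{n,0\}$. Constants $C$ may depend on the equation, on $u_{0}$ and on indices such as $\sigma,l,p$, but never on time.

\section{Global Existence and Decay Estimates for Large Data}

Put $w(x,t):=u(x+\alpha t,t)$, so that
\begin{equation}\label{w}
w_{t}+\beta ww_{x}+\p_{x}Rw=\mu w_{xx}.
\end{equation}
The symbol of $R$ is the real even function $r(\xi)=-\delta\xi^{2}+\int_{\R}K(z)(\cos z\xi-1)dz$. It satisfies
\begin{equation}\label{r}
|r(\xi)|\le C\xi^{2},\qquad |r'(\xi)|\le C|\xi|,\qquad |r^{(j)}(\xi)|\le C\ \ (j\ge2).
\end{equation}
Let $\psi(\xi):=\mu\xi^{2}+i\xi r(\xi)$ and $T(x,t):=\frac1{2\pi}\int_{\R}e^{ix\xi-t\psi(\xi)}d\xi$. By a solution on $(0,t_{*})$ we mean a function $w\in C((0,t_{*});L^{2})$ such that $t^{1/4}\|w(t)\|_{2}\to0$ as $t\to0$ and
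\begin{equation}\label{IE}
w(t)=T(t)*u_{0}-\frac\beta2\int_{0}^{t}\p_{x}T(t-s)*w^{2}(s)ds.
\end{equation}
This class contains the solutions constructed in \cite{FI21}.

For $\sigma\ge0$ we use the weight $\omega_{t}(x):=(1+|x|/\sqrt{1+t})^{\sigma}$. It satisfies
\begin{equation}\label{sub}
\omega_{t}(x)\le\omega_{t-s}(x-z)\,\omega_{s}(z),\ \ 0\le s\le t.
\end{equation}

\begin{lem}\label{lem.T}
For $\sigma\ge0$, $l\ge0$ and $t>0$, we have
\[
\|\omega_{t}\p_{x}^{l}T(t)\|_{p}\le Ct^{-\varrho(p,l)}\ \ (2\le p\le\infty),\qquad
\|\omega_{t}\p_{x}^{l}T(t)\|_{1}\le C(1+t)^{\frac14}t^{-\frac14-\frac l2}.
\]
\end{lem}
\begin{proof}
By \eqref{r}, $|\psi'|\le C(|\xi|+\xi^{2})$ and $|\psi^{(j)}|\le C(1+|\xi|)$ for $j\ge2$. Hence $t|\psi^{(j)}|\le C(1+t)^{j/2}(1+t\xi^{2})$ for all $j\ge1$. The chain rule and the Leibniz rule give
\[
|\p_{\xi}^{j}(\xi^{l}e^{-t\psi})|\le C(1+t)^{\frac j2}t^{-\frac l2}e^{-\mu t\xi^{2}/2},\ \ j\ge0.
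\]
The first estimate follows from the Hausdorff-Young inequality. The second follows from the first, with $p=2$ and $\sigma+1$ in place of $\sigma$, by the Schwarz inequality.
\end{proof}

Splitting the integral in \eqref{IE} at $t/2$ and using \eqref{sub} and Lemma \ref{lem.T}, we obtain for $p=1,2$
\begin{align}\label{split}
\begin{split}
\|\omega_{t}\p_{x}^{l}w(t)\|_{p}\le C(1+t)^{\frac{2-p}{4}}\Big\{&t^{-\frac14-\frac l2}\|u_{0}\|_{L^{1}_{\sigma}}+t^{-\frac34-\frac l2}\int_{0}^{t/2}\|\omega_{s}w^{2}(s)\|_{1}ds\\
&+\int_{t/2}^{t}(t-s)^{-\frac34}\|\omega_{s}\p_{x}^{l}(w^{2})(s)\|_{1}ds\Big\}.
\end{split}
\end{align}
The next lemma reduces all decay estimates to the one in $L^{2}$.

\begin{lem}\label{lem.reg}
Let $u_{0}\in L^{1}$, and let $w$ be a solution on $(0,t_{*})$, $t_{*}\le\infty$, for which $t^{1/4}\|w(t)\|_{2}$ is bounded. Then $w\in C^{1}((0,t_{*});W^{l,1})$ for every $l$, $\int_{\R}wdx=M$, and for $0<t<t_{*}$
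\begin{equation}\label{reg}
\|\p_{x}^{l}w(t)\|_{p}\le Ct^{-\varrho(p,l)}\ \ (p=2,\infty),\qquad \|\p_{x}^{l}w(t)\|_{1}\le C(1+t)^{\frac14}t^{-\frac14-\frac l2}.
\end{equation}
\end{lem}
\begin{proof}
From \eqref{IE} and Lemma \ref{lem.T} we get successively
\begin{align*}
\|w(t)\|_{4}&\le Ct^{-\frac38}+C\int_{0}^{t}(t-s)^{-\frac78}\|w(s)\|_{2}^{2}ds\le Ct^{-\frac38},\\
\|w(t)\|_{\infty}&\le Ct^{-\frac12}+C\int_{0}^{t}(t-s)^{-\frac34}\|w(s)\|_{4}^{2}ds\le Ct^{-\frac12}.
\end{align*}
Now restart \eqref{IE} at time $t/2$. By $|e^{-t\psi}|=e^{-\mu t\xi^{2}}$ and the standard product estimate $\||D|^{m}(w^{2})\|_{2}\le C\|w\|_{\infty}\||D|^{m}w\|_{2}$, $m\ge0$, we have
\[
\||D|^{m+\frac12}w(t)\|_{2}\le Ct^{-\frac m2-\frac14}\|w(t/2)\|_{2}+C\int_{t/2}^{t}(t-s)^{-\frac34}s^{-\frac12}\||D|^{m}w(s)\|_{2}ds.
\]
By induction, $\||D|^{m}w(t)\|_{2}\le Ct^{-1/4-m/2}$ for $m=0,\frac12,1,\dots$. This is \eqref{reg} for $p=2$, and the case $p=\infty$ follows from $\|f\|_{\infty}^{2}\le2\|f\|_{2}\|f'\|_{2}$. We then have $\|\p_{x}^{l}(w^{2})(s)\|_{1}\le Cs^{-1/2-l/2}$, so \eqref{split} with $\sigma=0$ gives the $L^{1}$-estimate.

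By \eqref{IE}, $w$ has mass $M$ and is continuous in $L^{1}$ for $t>0$. By interpolation it is continuous in every $W^{l,1}$, and by \eqref{w} so is $w_{t}$.
\end{proof}

The following proposition is the step that replaces the smallness assumption.

\begin{prop}\label{prop.L2}
Let $w$ solve \eqref{w} and belong to $C^{1}([1,\infty);W^{l,1})$ for every $l$. Then $\|w(t)\|_{2}\le Ct^{-1/4}$ for $t\ge1$.
\end{prop}
\begin{proof}
{\it Step 1: energy estimates.} The operator $\p_{x}R$ is skew-symmetric and commutes with $\p_{x}$. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\|w\|_{2}^{2}+2\mu\|w_{x}\|_{2}^{2}=0,
\end{equation}
and $E:=\|w_{x}\|_{2}^{2}$ is integrable on $(1,\infty)$. Since $\|w\|_{\infty}^{2}\le2\|w\|_{2}E^{1/2}\le C(1+E)$, we also have
\[
E'+2\mu\|w_{xx}\|_{2}^{2}=2\beta\int_{\R}ww_{x}w_{xx}dx\le\mu\|w_{xx}\|_{2}^{2}+CE(1+E).
\]
Gronwall's inequality shows that $E$ is bounded, and therefore
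\begin{equation}\label{diss}
\int_{1}^{\infty}\big(\|w_{x}\|_{2}^{2}+\|w_{xx}\|_{2}^{2}\big)dt<\infty.
\end{equation}

{\it Step 2: a decomposition.} Define
\[
k(t):=-\int_{1}^{t}G(t-s)*\p_{x}Rw(s)ds,\qquad z:=w-k.
\]
Both functions lie in $C^{1}([1,\infty);W^{l,1})$ for every $l$. For fixed $\xi\neq0$, Young's inequality in the time variable and \eqref{r} give
\[
\|\hat k(\xi,\cdot)\|_{L^{2}(1,\infty)}\le\frac{|\xi r(\xi)|}{\mu\xi^{2}}\|\hat w(\xi,\cdot)\|_{L^{2}(1,\infty)}\le C|\xi|\,\|\hat w(\xi,\cdot)\|_{L^{2}(1,\infty)}.
\]
Thus, by \eqref{diss},
\begin{equation}\label{k}
\int_{1}^{\infty}\big(\|k\|_{2}^{2}+\|k_{x}\|_{2}^{2}\big)dt<\infty.
\end{equation}
Since $k_{t}-\mu k_{xx}=-\p_{x}Rw$ and $w^{2}=(w+k)z+k^{2}$, the function $z$ satisfies
\[
z_{t}+\frac\beta2\big((w+k)z\big)_{x}-\mu z_{xx}=-\beta kk_{x}.
\]
We multiply this by a smooth increasing approximation of $\operatorname{sgn}z$, integrate, and pass to the limit. The transport term disappears and the viscous term has a favorable sign. Hence
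\begin{equation}\label{z}
\sup_{t\ge1}\|z(t)\|_{1}\le\|w(1)\|_{1}+|\beta|\int_{1}^{\infty}\|k\|_{2}\|k_{x}\|_{2}dt<\infty.
\end{equation}

{\it Step 3: Fourier splitting.} By \eqref{z}, $\hat z$ is uniformly bounded. Splitting frequencies at $|\xi|=(2\mu t)^{-1/2}$, we find
\[
\|w\|_{2}^{2}\le2\int_{2\mu t\xi^{2}\le1}|\hat z|^{2}d\xi+2\|k\|_{2}^{2}+2\mu t\|w_{x}\|_{2}^{2}\le Ct^{-\frac12}+2\|k\|_{2}^{2}+2\mu t\|w_{x}\|_{2}^{2}.
\]
Together with \eqref{energy}, this gives $\frac{d}{dt}(t\|w\|_{2}^{2})\le Ct^{-1/2}+2\|k\|_{2}^{2}$. Integrating and using \eqref{k}, we obtain $t\|w(t)\|_{2}^{2}\le Ct^{1/2}$.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{thm1}}]
We have $\|\p_{x}T(t)*(w_{1}w_{2})\|_{2}\le Ct^{-3/4}\|w_{1}\|_{2}\|w_{2}\|_{2}$. So the bilinear map in \eqref{IE} is bounded for the norm $\sup_{0<t<t_{*}}t^{1/4}\|\cdot\|_{2}$, uniformly in $t_{*}$. Moreover $t^{1/4}\|T(t)*u_{0}\|_{2}\to0$ as $t\to0$, by Lemma \ref{lem.T} and the density of $L^{1}\cap L^{2}$ in $L^{1}$. The contraction principle gives a unique solution for a short time.

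If \eqref{IE} is restarted at $t_{1}>0$, the bilinear map has norm at most $Ch^{1/4}$ on $C([t_{1},t_{1}+h];L^{2})$. Hence the solution continues uniquely as long as its $L^{2}$-norm stays bounded. Lemma \ref{lem.reg} justifies \eqref{energy} for positive times, so the solution is global. By Proposition \ref{prop.L2}, Lemma \ref{lem.reg} applies with $t_{*}=\infty$, and \eqref{decay} follows by interpolation.

Finally, let $\delta=0$. Taking the Fourier transform, we can rewrite \eqref{IE} as
\[
w(t)=G(t)*u_{0}-\int_{0}^{t}\p_{x}G(t-s)*\Big(\frac\beta2w^{2}+Rw\Big)(s)ds.
\]
As $s\to0$, we have $\|w^{2}(s)\|_{1}=o(s^{-1/2})$ and $\|Rw(s)\|_{1}\le C\|w(s)\|_{1}\le Cs^{-1/4}$. Hence $w(t)\to u_{0}$ in $L^{1}$.
\end{proof}

For the weighted norms, a rough polynomial bound will be enough.

\begin{lem}\label{lem.weight}
If $u_{0}\in L^{1}_{\sigma}$, there is $d\ge0$ such that, for all $l\ge0$,
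\[
\|\omega_{t}\p_{x}^{l}w(t)\|_{1}\le C(1+t)^{d+\frac14}t^{-\frac14-\frac l2},\ \ t>0.
\]
\end{lem}
\begin{proof}
The function $A(t):=t^{1/4}\|w(t)\|_{2}$ is bounded and tends to $0$ as $t\to0$. For $j\ge1$, put $H(t):=t^{1/4}\|\min\{j,\omega_{t}\}w(t)\|_{2}\le jA(t)$. Inequality \eqref{sub} remains true when $\omega_{t}$ and $\omega_{s}$ are truncated at $j$. Therefore
\[
H(t)\le C_{0}\|u_{0}\|_{L^{1}_{\sigma}}+C_{0}t^{\frac14}\int_{0}^{t}(t-s)^{-\frac34}s^{-\frac12}A(s)H(s)ds,
\]
with $C_{0}$ independent of $j$. Let $g(t):=\max\{1,t/t_{1}\}^{d}$. Separating $s\le t_{1}$ from $s>t_{1}$, we see that the last term is at most
\[
C_{0}\,g(t)\,\Big(\sup_{s\le t}\frac{H(s)}{g(s)}\Big)\int_{0}^{1}(1-s)^{-\frac34}s^{-\frac12}\Big(\sup_{(0,t_{1}]}A+s^{d}\sup_{(0,\infty)}A\Big)ds.
\]
Choose $t_{1}$ small and $d$ large, so that $C_{0}$ times this integral is at most $1/2$. Then $H\le2C_{0}\|u_{0}\|_{L^{1}_{\sigma}}g$. Letting $j\to\infty$, we obtain the case $l=0$ of
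\begin{equation}\label{wL2}
\|\omega_{t}\p_{x}^{l}w(t)\|_{2}\le C(1+t)^{d}t^{-\frac14-\frac l2}.
\end{equation}
If \eqref{wL2} holds for all orders $i\le l/2$, then by \eqref{reg}
\[
\|\omega_{s}\p_{x}^{l}(w^{2})\|_{1}\le C\sum_{i\le l/2}\|\omega_{s}\p_{x}^{i}w\|_{2}\|\p_{x}^{l-i}w\|_{2}\le C(1+s)^{d}s^{-\frac12-\frac l2}.
\]
So \eqref{split} with $p=2$ proves \eqref{wL2} for all $l$ by induction. Then \eqref{split} with $p=1$ proves the lemma.
\end{proof}

\section{Auxiliary Problem in Self-similar Variables}

From now on $\tau=\log t\ge0$ and $\e:=e^{-\tau/2}=t^{-1/2}$. We fix $\sigma\ge0$, with integer part $N$. Let $X_{\sigma}$ be the space of smooth functions of $y\in\R$ for which all the norms
\[
\|f\|_{\sigma,l}:=\sum_{j=0}^{l}\|f^{(j)}\|_{L^{1}_{\sigma}},\ \ l\ge0,
\]
are finite. Let $Y$ be the space of smooth functions that are bounded together with all their derivatives, with the norms of $W^{l,\infty}$. Then $\bigcap_{\sigma}X_{\sigma}=\cS$. The inclusion $X_{\sigma}\subset Y$, the product $Y\times X_{\sigma}\to X_{\sigma}$ and the map
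\[
\cI:X_{\sigma}\to Y,\qquad \cI f(y):=\int_{-\infty}^{y}f(z)dz,
\]
are continuous. We say that $f(\tau)=O(\e^{\nu})$ in $X_{\sigma}$, or in $Y$, if every norm of $\e^{-\nu}f(\tau)$ is bounded for $\tau\ge0$. We write $o(\e^{\nu})$ if, in addition, every such norm tends to $0$ as $\tau\to\infty$.

In self-similar variables the heat flow is generated by $\cL f:=\mu f''+\frac12(yf)'$, and
\begin{equation}\label{semi}
e^{\tau\cL}f(y)=\int_{\R}G(y-\e z,1-\e^{2})f(z)dz.
\end{equation}
Let $h_{n}:=\frac{(-1)^{n}}{n!}e^{-\mu\p_{y}^{2}}y^{n}$. This is a Hermite polynomial of degree $n$; in particular $h_{0}=1$ and $h_{1}=-y$. Convolution with $G(s)$ acts on polynomials as $e^{\mu s\p_{y}^{2}}$, and so
\[
\cL G_{*}^{(n)}=-\frac n2G_{*}^{(n)},\qquad \langle h_{n},G_{*}^{(j)}\rangle=\begin{cases}1,&j=n,\\0,&j\neq n,\end{cases}\qquad \langle h_{n},e^{\tau\cL}f\rangle=\e^{n}\langle h_{n},f\rangle .
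\]
Hence the projections $\Pi_{n}f:=\langle h_{n},f\rangle G_{*}^{(n)}$, $n\le N$, and $\Pi^{\perp}:=I-\sum_{n\le N}\Pi_{n}$ are continuous on $X_{\sigma}$ and commute with $e^{\tau\cL}$.

\begin{lem}\label{lem.semi}
For $f\in X_{\sigma}$, we have $\|e^{\tau\cL}\Pi^{\perp}f\|_{\sigma,l}\le C\e^{\sigma}\|f\|_{\sigma,l}$, and $e^{\tau\cL}\Pi^{\perp}f=o(\e^{\sigma})$ in $X_{\sigma}$.
\end{lem}
\begin{proof}
For $\tau\le1$ the bound follows from \eqref{semi} and $\p_{y}e^{\tau\cL}=\e^{-1}e^{\tau\cL}\p_{y}$. Let $\tau\ge1$ and $\Gamma:=G(\cdot,1-\e^{2})$; these functions form a bounded subset of $\cS$. Using Taylor's formula for $|\zeta|\le1$ and the triangle inequality for $|\zeta|\ge1$, we get
\[
\Big\|\Gamma(\cdot-\zeta)-\sum_{j=0}^{N}\frac{(-\zeta)^{j}}{j!}\Gamma^{(j)}\Big\|_{\sigma,l}\le C|\zeta|^{\sigma}\min\{1,|\zeta|^{N+1-\sigma}\}.
\]
The moments of $\Pi^{\perp}f$ of order at most $N$ vanish. Taking $\zeta=\e z$, we therefore obtain from \eqref{semi}
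\[
\|e^{\tau\cL}\Pi^{\perp}f\|_{\sigma,l}\le C\e^{\sigma}\int_{\R}|z|^{\sigma}\min\{1,|\e z|^{N+1-\sigma}\}|\Pi^{\perp}f(z)|dz.
\]
This gives the bound. Since $N+1>\sigma$, the integral tends to $0$ by dominated convergence.
\end{proof}

We now consider the auxiliary problem $q_{\tau}=\cL q+F$. The next lemma deals with a decaying source term, and the one after it with a source term that is a polynomial in $\tau$ times $\e^{n}$.

\begin{lem}\label{lem.duh}
Let $q(0)\in X_{\sigma}$, let $F=O(\e^{\lambda})$ in $X_{\sigma}$ for some $\lambda\in\R$, and let
\begin{equation}\label{duh}
q(\tau)=e^{\tau\cL}q(0)+\int_{0}^{\tau}e^{(\tau-s)\cL}F(s)ds.
\end{equation}
If $\nu<\lambda$ and $\nu\le\sigma$, there are constants $b_{n}$ such that
\[
q=\sum_{0\le n\le\nu}b_{n}\e^{n}G_{*}^{(n)}+o(\e^{\nu})\ \ \text{in }X_{\sigma}.
\]
The sum is empty if $\nu<0$.
\end{lem}
\begin{proof}
For $n\le N$ we have
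\[
\langle h_{n},q(\tau)\rangle=\e^{n}\Big(\langle h_{n},q(0)\rangle+\int_{0}^{\tau}e^{\frac{ns}2}\langle h_{n},F(s)\rangle ds\Big).
\]
If $n\le\nu$, the integral converges as $\tau\to\infty$, and the right side is $b_{n}\e^{n}+O(\e^{\lambda})$. If $n>\nu$, the right side is $O((1+\tau)\e^{\min\{n,\lambda\}})=o(\e^{\nu})$. Next,
\[
\e^{-\nu}\|\Pi^{\perp}q(\tau)\|_{\sigma,l}\le\e^{-\nu}\|e^{\tau\cL}\Pi^{\perp}q(0)\|_{\sigma,l}+\int_{0}^{\tau}e^{\frac{\nu s}2}\Big[e^{\frac{\nu(\tau-s)}2}\|e^{(\tau-s)\cL}\Pi^{\perp}F(s)\|_{\sigma,l}\Big]ds.
\]
By Lemma \ref{lem.semi} and $\nu\le\sigma$, the first term tends to $0$. For the same reason the bracket is at most $Ce^{-\lambda s/2}$ and tends to $0$ for each fixed $s$. As $\nu<\lambda$, dominated convergence completes the proof.
\end{proof}

\begin{lem}\label{lem.poly}
Let $n\ge0$, and let $g$ be a polynomial in $\tau$ of degree at most $k$ with coefficients in $\cS$. Then the equation $(\p_{\tau}-\cL-\frac n2)q=g$ has a polynomial solution with coefficients in $\cS$, which is unique up to a constant multiple of $G_{*}^{(n)}$. Its degree is at most $k+1$, and at most $k$ if $\langle h_{n},g\rangle\equiv0$.
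\end{lem}
\begin{proof}
We claim that $\Lambda:=\cL+\frac n2$ is invertible on $\{f\in\cS;\ \langle h_{n},f\rangle=0\}$. This space is the direct sum of the span of $G_{*}^{(j)}$, $j<n$, and the space of $f$ with $\langle h_{j},f\rangle=0$ for all $j\le n$. On the first summand $\Lambda$ is diagonal with nonzero eigenvalues. For $f$ in the second, Lemma \ref{lem.semi} gives $e^{\tau\cL}f=O(\e^{n+1})$ in $X_{\sigma'}$ for every $\sigma'\ge n+1$. So the inverse is
\begin{equation}\label{inv}
\Lambda^{-1}f=-\int_{0}^{\infty}e^{\frac{n\tau}2}e^{\tau\cL}fd\tau,
\end{equation}
where the integral converges in $\cS$. This proves the claim. A solution is now given by
\[
q(\tau)=\int_{0}^{\tau}\Pi_{n}g(s)ds-\sum_{j=0}^{k}\Lambda^{-j-1}\p_{\tau}^{j}(I-\Pi_{n})g(\tau).
\]
If $g=0$, then $\Pi_{n}q$ is constant. Also $(I-\Pi_{n})q=0$, since its leading coefficient is annihilated by $\Lambda$.
\end{proof}

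In self-similar variables $R$ becomes $\e^{2}D_{\e}$, where
\[
D_{\e}f(y):=\delta f''(y)+\e^{-2}\int_{\R}K(z)\big(f(y-\e z)-f(y)\big)dz.
\]
We have $\|f(\cdot-\zeta)\|_{\sigma,l}\le(1+|\zeta|)^{\sigma}\|f\|_{\sigma,l}$, and the odd moments of $K$ vanish. So Taylor's formula gives
\begin{equation}\label{D}
\Big\|D_{\e}f-\sum_{j=1}^{m}\gamma_{j}\e^{2j-2}f^{(2j)}\Big\|_{\sigma,l}\le C\e^{2m}\|f\|_{\sigma,l+2m+2},\ \ m\ge0,\ 0<\e\le1.
\end{equation}

For $\nu\in\R$, let $\cA^{\nu}(X_{\sigma})$ be the class of functions of the form
\begin{equation}\label{class}
f(\tau)=\sum_{0\le n\le\nu}\e^{n}f_{n}(\tau)+o(\e^{\nu})\ \ \text{in }X_{\sigma},
\end{equation}
where $f_{n}$ is a polynomial in $\tau$ of degree at most $(n-1)_{+}$ with coefficients in $\cS$. The $f_{n}$ are uniquely determined by $f$. We define $\cA^{\nu}(Y)$ in the same way, with the coefficients and the remainder in $Y$.

\begin{lem}\label{lem.alg}
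Let $\nu\ge0$.

{\rm(i)} $\cA^{\nu}(Y)$ is an algebra, and $\cI$ maps $\cA^{\nu}(X_{\sigma})$ into it. The class $\cA^{\nu}(X_{\sigma})$ is preserved by $\p_{y}$, by $D_{\e}$, and by multiplication by elements of $\cA^{\nu}(Y)$.

{\rm(ii)} If $f\in\cA^{\nu}(Y)$, $\inf f_{0}>0$ and $1/f=O(1)$ in $Y$, then $1/f\in\cA^{\nu}(Y)$.

\noindent In each case the coefficients are those given by formal calculation.
\end{lem}
\begin{proof}
Since $f_{0}$ does not depend on $\tau$, all elements of these classes are $O(1)$. Also $\e^{n}\tau^{k}=o(\e^{\nu})$ for $n>\nu$, and $(i-1)_{+}+(j-1)_{+}\le(i+j-1)_{+}$. These facts and \eqref{D} give (i). For (ii), put $g:=1-f/f_{0}$. Then $g\in\cA^{\nu}(Y)$ and $g=o(\e^{\min\{\nu,1/2\}})$. For an integer $J\ge\max\{1,2\nu\}$ we have
\[
\frac1f=\frac1{f_{0}}\sum_{j<J}g^{j}+\frac{g^{J}}{f},
\]
and the last term is $o(\e^{\nu})$.
\end{proof}

\section{Asymptotic Profiles of Arbitrary Order}

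Let $u_{0}\in L^{1}_{\sigma}$. For $t=e^{\tau}\ge1$ we define
\begin{equation}\label{v}
v(y,\tau):=\sqrt t\,u(\alpha t+a\log t+\sqrt t\,y,t),\qquad \Phi:=\exp(-c\,\cI v),\qquad q:=\Phi_{y}.
\end{equation}
Then, with $m_{0}:=e^{-cM}-1$,
\begin{equation}\label{rel}
\Phi=1+\cI q,\qquad v=-\frac{q}{c\,\Phi},\qquad \int_{\R}q\,dy=m_{0}.
\end{equation}
Theorem \ref{thm1} says that $v=O(1)$ in $X_{0}$. Lemma \ref{lem.weight} gives $v=O(\e^{-2d})$ in $X_{\sigma}$, because $(\log t)/\sqrt t$ is bounded. Consequently
\begin{equation}\label{start}
\Phi,\ \frac1\Phi=O(1)\ \text{ in }Y,\qquad q=O(\e^{-2d})\ \text{ in }X_{\sigma}.
\end{equation}

Let us derive the equation for $q$. The function $\bar w(x,t):=w(x+a\log t,t)$ has the primitive $W:=\int_{-\infty}^{x}\bar w\,dz$, which by \eqref{w} satisfies
\[
W_{t}+\frac\beta2W_{x}^{2}+\Big(R-\frac at\Big)\bar w=\mu W_{xx}.
\]
Since $\mu c=\beta/2$, the function $\varphi:=e^{-cW}$ solves
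\[
\varphi_{t}-\mu\varphi_{xx}=c\,\varphi\Big(R-\frac at\Big)\bar w .
\]
As $\Phi(y,\tau)=\varphi(\sqrt t\,y,t)$, this reads $\Phi_{\tau}-\mu\Phi_{yy}-\frac y2\Phi_{y}=c\,\e\,\Phi(D_{\e}-a)v$. Differentiating in $y$, we arrive at
\begin{equation}\label{q}
q_{\tau}=\cL q+F,\qquad F:=c\,\e\,\p_{y}\big(\Phi\,(D_{\e}-a)v\big).
\end{equation}
Formula \eqref{duh} holds for this $q$, since it is the Duhamel formula for $\varphi_{x}\in C^{1}([1,\infty);W^{l,1})$.

The constant $a$ was chosen in \eqref{const} so that
\begin{equation}\label{mean}
\int_{\R}F_{*}dy=0.
\end{equation}
Indeed, two integrations by parts with $\Phi_{*}'=-c\Phi_{*}\chi_{*}$ give $\int\Phi_{*}\chi_{*}''=\frac{c^{2}}2\int\Phi_{*}\chi_{*}^{3}$. Since $\Phi_{*}\chi_{*}=-m_{0}G_{*}/c$, we get
\[
\int_{\R}F_{*}dy=-\frac{m_{0}}{c}\Big(\frac{\gamma c^{2}}2\int_{\R}G_{*}\chi_{*}^{2}dy-a\Big)=0.
\]

\begin{prop}\label{prop.main}
If $u_{0}\in L^{1}_{\sigma}$, then $q,v\in\cA^{\sigma}(X_{\sigma})$ and $\Phi\in\cA^{\sigma}(Y)$. The leading coefficients of $q$, $v$ and $\Phi$ are $q_{0}=m_{0}G_{*}$, $\chi_{*}$ and $\Phi_{*}$. For $1\le n\le N$ the coefficients of $q$ satisfy
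\begin{equation}\label{rec}
\Big(\p_{\tau}-\cL-\frac n2\Big)q_{n}=g_{n},
\end{equation}
where $g_{n}$ is the coefficient of $\e^{n}$ in the formal expansion of $F$ by means of \eqref{rel} and \eqref{D}.
\end{prop}

Because of the factor $\e$ in $F$, the polynomial $g_{n}$ involves only $q_{0},\dots,q_{n-1}$ and the $\gamma_{j}$ with $2j-1\le n$. In particular $g_{1}=cF_{*}'$. By Lemma \ref{lem.poly}, $q_{n}$ is determined by $g_{n}$ and the single number
\begin{equation}\label{mn}
m_{n}:=\langle h_{n},q_{n}|_{\tau=0}\rangle .
\end{equation}

\begin{proof}
Let $S(\nu)$ be the following statement: $q\in\cA^{\nu}(X_{\sigma})$, and, if $\nu\ge0$, then $q_{0}=m_{0}G_{*}$ and \eqref{rec} holds for $1\le n\le\nu$. By \eqref{start}, $S(\nu)$ is true for $\nu<-2d$. We show that $S(\nu-\frac12)$ implies $S(\nu)$ whenever $\nu\le\sigma$. Finitely many such steps then give $S(\sigma)$.

{\it Step 1: the source term.} Assume $S(\nu-\frac12)$. We claim that
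\begin{equation}\label{Fexp}
F=\sum_{1\le n\le\nu+1/2}\e^{n}g_{n}+O(\e^{\nu+\frac12})\ \ \text{in }X_{\sigma},\qquad \deg g_{n}\le(n-2)_{+}.
\end{equation}
If $\nu<\frac12$, the sum is empty, and the claim follows from \eqref{rel}, \eqref{start} and \eqref{D} with $m=0$. Let $\nu\ge\frac12$. Then $\Phi=1+\cI q$ lies in $\cA^{\nu-1/2}(Y)$, and its leading coefficient is $\Phi_{*}\ge\min\{1,e^{-cM}\}$. By \eqref{start} and Lemma \ref{lem.alg}, $1/\Phi\in\cA^{\nu-1/2}(Y)$. Hence $v\in\cA^{\nu-1/2}(X_{\sigma})$, with leading coefficient $\chi_{*}$. Using Lemma \ref{lem.alg} once more, we get $\e^{-1}F\in\cA^{\nu-1/2}(X_{\sigma})$, which gives \eqref{Fexp}.

{\it Step 2: the new expansion.} For $1\le n\le\nu+\frac12$, Lemma \ref{lem.poly} provides a polynomial solution $\bar q_{n}$ of \eqref{rec}. For $n\ge2$ its degree is at most $(n-2)+1=n-1$. For $n=1$ its degree is $0$, since $\langle h_{1},g_{1}\rangle=c\int F_{*}=0$ by \eqref{mean}. We have $(\p_{\tau}-\cL)(\e^{n}\bar q_{n})=\e^{n}g_{n}$. So $q-\sum\e^{n}\bar q_{n}$ satisfies \eqref{duh} with a source term that is $O(\e^{\nu+1/2})$. Lemma \ref{lem.duh} with $\lambda=\nu+\frac12$ gives
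\[
q=\sum_{1\le n\le\nu+1/2}\e^{n}\bar q_{n}+\sum_{0\le n\le\nu}b_{n}\e^{n}G_{*}^{(n)}+o(\e^{\nu})\ \ \text{in }X_{\sigma}.
\]
A term with $n>\nu$ can be moved into the remainder. Thus $q\in\cA^{\nu}(X_{\sigma})$, and $q_{n}=\bar q_{n}+b_{n}G_{*}^{(n)}$ solves \eqref{rec} for $1\le n\le\nu$. By the uniqueness of the coefficients in \eqref{class}, those found at earlier steps are unchanged. If $\nu\ge0$, then $q\to b_{0}G_{*}$ in $L^{1}$, so $b_{0}=m_{0}$ by \eqref{rel}. This proves $S(\nu)$.

The assertions on $\Phi$ and $v$ follow from $S(\sigma)$ and Lemma \ref{lem.alg}, as in Step 1.
\end{proof}

We denote the coefficients of $v$ by $P_{n}$, with $P_{0}=\chi_{*}$, and those of $\Phi$ by $\Phi_{n}=\cI q_{n}$, $n\ge1$. By \eqref{rel},
\begin{equation}\label{tri}
P_{n}=-\frac1c\,\p_{y}\Big(\frac{\Phi_{n}}{\Phi_{*}}\Big)+(\text{terms determined by }q_{0},\dots,q_{n-1}),
\end{equation}
and the additional terms are absent for $n=1$. The map $f\mapsto\p_{y}(\cI f/\Phi_{*})$ is injective on $\cS$, because $\cI f$ vanishes at $-\infty$.

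\section{Logarithmic Terms and Optimal Rates}

We return to the original variables. For $f\in X_{0}$ and $x_{1}\in\R$,
\begin{equation}\label{scale}
\Big\|\p_{x}^{l}\Big[t^{-\frac12}f\Big(\frac{x-x_{1}}{\sqrt t}\Big)\Big]\Big\|_{p}=t^{-\varrho(p,l)}\|f^{(l)}\|_{p},\qquad \|f^{(l)}\|_{p}\le\|f\|_{0,l+1}.
\end{equation}

\begin{proof}[{\rm\bf Proof of Theorem \ref{thm3}}]
The expansion follows from $v\in\cA^{\sigma}(X_{\sigma})$ and \eqref{scale}. Let $\sigma\ge1$. The substitution $s=e^{-\tau}$ in \eqref{semi} shows that $Z_{*}=\int_{0}^{\infty}e^{\tau\cL}F_{*}d\tau$. By \eqref{mean} and \eqref{inv} with $n=0$, we have $Z_{*}\in\cS$, $\int Z_{*}=0$ and $-\cL Z_{*}=F_{*}$. Since $\p_{y}\cL=(\cL+\frac12)\p_{y}$, the function $cZ_{*}'$ solves \eqref{rec} with $n=1$. Also $\langle h_{1},Z_{*}'\rangle=\int Z_{*}=0$. Hence
\[
q_{1}=cZ_{*}'+m_{1}G_{*}',\qquad \Phi_{1}=cZ_{*}+m_{1}G_{*}.
\]
By \eqref{tri}, $P_{1}=\theta V_{*}-\Psi_{*}$ with $\theta=-m_{1}/c$. Moreover
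\[
m_{1}=\lim_{\tau\to\infty}\e^{-1}\langle h_{1},q\rangle=\lim_{\tau\to\infty}c\sqrt t\int_{\R}y\,\Phi v\,dy,
\]
which is \eqref{theta} in the variables \eqref{v}.

If $P_{1}=0$, then $q_{1}=0$ by \eqref{tri}, so $F_{*}=0$ by \eqref{rec}. This means that $\gamma\chi_{*}''=a\chi_{*}$. When $\gamma\neq0$, this equation has no nonzero solution in $\cS$, so $M=0$. The identity $P_{1}=f_{1,0}$ is contained in \eqref{fn} below.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{thm2}}]
By \eqref{v}, $\sqrt t\,u(\alpha t+\sqrt t\,y,t)=v(y-a\tau\e,\tau)$. The shift $a\tau\e$ is bounded, so it preserves the remainder $o(\e^{\sigma})$ in $X_{\sigma}$. By Taylor's formula, for $0\le i\le N$,
\[
\e^{i}P_{i}(y-a\tau\e,\tau)=\sum_{j=0}^{N-i}\e^{i+j}\frac{(-a\tau)^{j}}{j!}\p_{y}^{j}P_{i}(y,\tau)+O\big((1+\tau)^{N+1}\e^{N+1}\big)\ \ \text{in }X_{\sigma}.
\]
The error is $o(\e^{\sigma})$, since $N+1>\sigma$. Define $f_{n,k}\in\cS$ by
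\begin{equation}\label{fn}
\sum_{k=0}^{n}\tau^{k}f_{n,k}(y)=\sum_{j=0}^{n}\frac{(-a\tau)^{j}}{j!}\p_{y}^{j}P_{n-j}(y,\tau).
\end{equation}
Then \eqref{main} follows from \eqref{scale}. On the right side of \eqref{fn}, a term with $j<n$ has degree at most $j+(n-j-1)=n-1$. The term with $j=n$ is $(-a\tau)^{n}\chi_{*}^{(n)}/n!$. This proves \eqref{top}.
\end{proof}

\begin{proof}[{\rm\bf Proof of Corollary \ref{cor}}]
Theorem \ref{thm2} with $\sigma=N+1$ and \eqref{scale} give
\[
t^{\varrho(p,l)+\frac{N+1}2}\|\p_{x}^{l}(u-U_{N})(\cdot,t)\|_{p}=\Big\|\sum_{k=0}^{N+1}(\log t)^{k}f_{N+1,k}^{(l)}\Big\|_{p}+o(1).
\]
By \eqref{top}, the right side is $C_{N}(\log t)^{N+1}+O((\log t)^{N})$. Finally $C_{N}>0$, because $a\neq0$ and no derivative of a nonzero Schwartz function vanishes identically.
\end{proof}

\section{Comparison with the KdV-Burgers Equation}

\begin{proof}[{\rm\bf Proof of Theorem \ref{thm4}}]
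Quantities associated with $\tilde u$ carry a tilde. The two solutions have the same $c$, $\alpha$, $\gamma$ and $M$, hence the same $a$, $\chi_{*}$ and $m_{0}\neq0$. On the other hand, $\gamma_{2}=2B/b^{5}$ and $\tilde\gamma_{2}=0$. We use Proposition \ref{prop.main} with $\sigma=3$.

{\it Step 1: the effect of translations.} Let $x_{1}\in\R$ and $t_{1}\ge0$. By Lemma \ref{lem.weight}, the function $u(x+x_{1}+\alpha t_{1},t+t_{1})$ is again a solution, with data in $L^{1}_{3}$ of mass $M$. Its transform \eqref{v} is $\Phi(y',\log(t+t_{1}))$, where for fixed $y$
\[
y'=\frac{\sqrt t\,y+x_{1}-a\log(1+t_{1}/t)}{\sqrt{t+t_{1}}}=y+\e x_{1}-\frac{\e^{2}t_{1}y}{2}+O(\e^{3}).
\]
We insert this into $\Phi=\Phi_{*}+\e\Phi_{1}+\e^{2}\Phi_{2}+o(\e^{2})$ and use $\Phi_{*}'=m_{0}G_{*}$ and $yG_{*}=-2\mu G_{*}'$. If $t_{1}=0$, then $\Phi_{1}$ changes by $m_{0}x_{1}G_{*}$, so the constant $m_{1}$ in \eqref{mn} changes by $m_{0}x_{1}$. If $x_{1}=0$, then $\Phi_{1}$ is unchanged and $\Phi_{2}$ changes by $\mu m_{0}t_{1}G_{*}'$, so $m_{2}$ changes by $\mu m_{0}t_{1}$. The same holds for $\tilde u$.

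Since $m_{0}\neq0$, we can translate $\tilde u$ in space so that $m_{1}=\tilde m_{1}$. We can then translate one of the two solutions forward in time so that also $m_{2}=\tilde m_{2}$. The bounds \eqref{comp} are unaffected by a common translation of both solutions. So it suffices to prove them for this translated pair, with $x_{0}=t_{0}=0$.

{\it Step 2: the first difference.} The polynomials $g_{1}$ and $g_{2}$ do not involve $\gamma_{2}$. Hence $q_{n}=\tilde q_{n}$ for $n\le2$, by \eqref{rec} and Lemma \ref{lem.poly}. At the next order,
\begin{equation}\label{diff}
\Big(\p_{\tau}-\cL-\frac32\Big)(q_{3}-\tilde q_{3})=c\,\gamma_{2}\big(\Phi_{*}\chi_{*}^{(4)}\big)'.
\end{equation}
The right side is nonzero and independent of $\tau$. By Lemma \ref{lem.poly}, $q_{3}-\tilde q_{3}$ is a nonzero polynomial in $\tau$ of degree at most $1$. By \eqref{tri} the same is true of $P_{3}-\tilde P_{3}$, while $P_{n}=\tilde P_{n}$ for $n\le2$. Theorem \ref{thm3} now gives
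\[
\|u(\cdot,t)-\tilde u(\cdot,t)\|_{\infty}=t^{-2}\big(\|(P_{3}-\tilde P_{3})(\cdot,\log t)\|_{\infty}+o(1)\big),
\]
and \eqref{comp} follows.

Finally, suppose that some translates of $u$ and $\tilde u$ differ by $o(t^{-2})$ in $L^{\infty}$. After a common translation we may assume that both time shifts are nonnegative, so that Proposition \ref{prop.main} applies to both. Then $P_{n}=\tilde P_{n}$ for $n\le3$, and \eqref{tri} gives $q_{n}=\tilde q_{n}$ for $n\le3$. Equation \eqref{diff} holds whenever $q_{n}=\tilde q_{n}$ for $n\le2$, and its right side is nonzero. This is a contradiction.
\end{proof}

\end{document}
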